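\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The Askey--Wilson embedding from one matrix identity]
{The embedding of the universal Askey--Wilson algebra into
$U_q(\mathfrak{sl}_2)^{\otimes 3}$ from one $2\times2$ matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that the intermediate Casimir
elements embed the universal Askey--Wilson algebra into
$U_q(\mathfrak{sl}_2)^{\otimes3}$, over any field and for any nonzero $q$
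with $q^4\ne1$. We write the Casimir element of $U_q(\mathfrak{sl}_2)$ as
$M+M^{-1}$ for a $2\times2$ matrix $M$. Each Askey--Wilson relation then
follows in two lines from an elementary identity for two elements that
satisfy quadratic equations. We also prove injectivity and the formula for
the image of the Casimir element. No $R$-matrix, skein theory,
representation theory or PBW theorem is used.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

Let $\F$ be a field and let $q\in\F$ be nonzero with $q^4\neq1$. In any
$\F$-algebra write
\[
[2]=q+q^{-1},\qquad \{G,H\}=\frac{qGH-q^{-1}HG}{q-q^{-1}},\qquad
\br G=G+G^{-1}\quad(G\text{ invertible}).
\]
Terwilliger's \emph{universal Askey--Wilson algebra} $\triangle_q$
\cite{T11} has generators $\sA,\sB,\sC$. Its relations say that
\begin{equation}\label{eq:abc}
\alpha=\{\sB,\sC\}+[2]\sA,\qquad \beta=\{\sC,\sA\}+[2]\sB,\qquad
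\gamma=\{\sA,\sB\}+[2]\sC
\end{equation}
are central. Its Casimir element is
\[
\Omega=q\sA\sB\sC+q^2\sA^2+q^{-2}\sB^2+q^2\sC^2
-q\sA\alpha-q^{-1}\sB\beta-q\sC\gamma .
\]

For $U=U_q(\mathfrak{sl}_2)$ we use the generators $K^{\pm1}$,
$e=(q-q^{-1})E$ and $f=(q-q^{-1})F$. The defining relations become
\begin{equation}\label{eq:U}
Ke=q^2eK,\qquad Kf=q^{-2}fK,\qquad
ef+q^{-1}K+qK^{-1}=fe+qK+q^{-1}K^{-1}.
\end{equation}
The two sides of the last relation are the Casimir element $\Lambda$, which
is central. The comultiplication is the coassociative algebra homomorphism
given by
\[
\Delta(e)=e\otimes1+K\otimes e,\qquad
\Delta(f)=f\otimes K^{-1}+1\otimes f,\qquad \Delta(K)=K\otimes K .
\]
We need no other facts about $U$.

For $w\in U$ let $w_1,w_2,w_3$ be its copies in the three factors of
$U^{\otimes3}$, and put
\[
w_{12}=\Delta(w)\otimes1,\qquad w_{23}=1\otimes\Delta(w),\qquad
w_{123}=(1\otimes\Delta)\Delta(w)=(\Delta\otimes1)\Delta(w).
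\]
Define
\begin{gather*}
x=\Lambda_1,\qquad y=\Lambda_2,\qquad z=\Lambda_3,\qquad
A=\Lambda_{12},\qquad B=\Lambda_{23},\qquad D=\Lambda_{123},\\
C=\bigl(xz+yD-\{A,B\}\bigr)/[2].
\end{gather*}

\begin{theorem}[Huang {\cite[Theorems 4.1, 4.8 and 4.5]{H}}]\leavevmode
\begin{enumerate}
\item[(a)] There is a unique algebra homomorphism
$\flat:\triangle_q\to U^{\otimes3}$ with
\[
\sA\mapsto A,\quad \sB\mapsto B,\quad \sC\mapsto C,\quad
\alpha\mapsto xy+zD,\quad \beta\mapsto yz+xD,\quad \gamma\mapsto xz+yD .
\]
\item[(b)] The homomorphism $\flat$ is injective.
\item[(c)] $\flat(\Omega)=[2]^2-x^2-y^2-z^2-D^2-xyzD$.
\end{enumerate}
\end{theorem}

\subsection*{Earlier proofs}
Granovski\u{\i} and Zhedanov \cite{GZ} found the relations on tensor
products of modules. Huang \cite{H} proves (a) and (c) by tabulating the
$\Z^3$-homogeneous components of the six images, expanding the products in a
PBW basis and comparing components. The expansions are long and are not
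displayed. He proves (b) by a leading-term argument that uses these tables
and the PBW bases of $U$ and $\triangle_q$.

The shortest later proof of (a) that we know is due to Cramp\'e, Gaboriaud,
Vinet and Zaimi \cite{CGVZ}. They obtain $C$ by conjugation with the
universal $R$-matrix and compute it from the infinite series for $R$. They
check one relation by a direct computation in $U^{\otimes3}$, again not
displayed, and deduce the others by conjugation. Another proof of (a), by
partial traces of $R$-matrices, is in \cite[Appendix B]{CVZ}. For complex
$q$ not a root of unity, injectivity is extended to a slightly larger
algebra in \cite{avatars}. For generic $q$, Cooke and Lacabanne \cite{CL}
identify the algebra of intermediate Casimir elements with a skein algebra.
This explains the relations by pictures, but it passes through stated skein
algebras, reflection equation algebras and braided tensor products.

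\subsection*{What is new}
Our contribution is a proof of the whole Theorem, in Huang's generality,
that starts from the definitions above and has every computation on the
page. We exhibit invertible $2\times2$ matrices $X,Y,Z$ over $U^{\otimes3}$
such that
\[
(x,y,z)=(\br X,\br Y,\br Z),\qquad
(A,B,C,D)=(\br{qXY},\br{qYZ},\br{qXZ},\br{q^2XYZ}).
\]
Parts (a) and (c) then follow without looking at any matrix entry. In their
proofs, the only calculation with the relations \eqref{eq:U} is the
inversion of one matrix over a single copy of $U$. For (b) we keep Huang's
idea of leading terms, but take them in a quantum torus, where they are
single monomials. This makes the tables and both PBW theorems unnecessary.
We do not revisit the applications to modules in \cite[\S5]{H}.

The ingredients have known origins. The matrices $P,Q$ below are
renormalized $L$-operators \cite{FRT}, identity \eqref{eq:CH} is the
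smallest quantum Cayley--Hamilton identity (see \cite{PS}), and $X,Y,Z$ are
monodromy matrices in the manner of Alekseev \cite{Al}. The identities we
derive for $X,Y,Z$ have known counterparts in the double affine Hecke
algebra; see Remark~\ref{rem:daha}. No result of these works is assumed.

\section{Three matrices}\label{s:matrices}

We apply the subscript notation to matrices entrywise. We identify an
element $c$ of an algebra with the $2\times 2$ matrix $cI$, which commutes
with a matrix exactly when $c$ commutes with its entries. Thus $x,y,z$ are
central in $\mathrm{Mat}_2(U^{\otimes3})$. Put
\[
P=\begin{pmatrix}K&qe\\0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0\\f&K^{-1}\end{pmatrix},\qquad
M=q^{-1}PQ=\begin{pmatrix}ef+q^{-1}K&eK^{-1}\\q^{-1}f&q^{-1}K^{-1}\end{pmatrix}.
\]
Then
\[
M^{-1}=q\begin{pmatrix}1&0\\-Kf&K\end{pmatrix}
\begin{pmatrix}K^{-1}&-qK^{-1}e\\0&1\end{pmatrix}
=\begin{pmatrix}qK^{-1}&-eK^{-1}\\-q^{-1}f&fe+qK\end{pmatrix},
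\]
and therefore
\begin{equation}\label{eq:CH}
M+M^{-1}=\Lambda .
\end{equation}

The formulas for $\Delta$ say that $P_{12}=P_1P_2$ and $Q_{12}=Q_2Q_1$.
Hence $M_{12}=P_1M_2Q_1$, and likewise $M_{23}=P_2M_3Q_2$ and
$M_{123}=P_1M_{23}Q_1$. Define
\[
X=M_1,\qquad Y=Q_1^{-1}M_2Q_1,\qquad Z=Q_{12}^{-1}M_3Q_{12}.
\]
Since $qMQ^{-1}=P$, we have
\[
S:=qXY=M_{12},\qquad T:=qYZ=Q_1^{-1}M_{23}Q_1,\qquad
V:=qXT=qSZ=M_{123}.
\]

Because $\Lambda$ is central, $A$ commutes with $\Delta(U)\otimes U$ and $B$
commutes with $U\otimes\Delta(U)$. In particular $B$ commutes with $Q_1$,
and
\begin{equation}\label{eq:comm}
AZ=ZA,\qquad BX=XB .
\end{equation}
Also $A$, $B$ and $D$ commute with every $w_{123}$, and hence so does $C$.
Thus
\begin{equation}\label{eq:commD}
A,\ B,\ C\ \text{ commute with $D$ and with $V$.}
\end{equation}
Finally, \eqref{eq:CH} gives
\begin{equation}\label{eq:traces}
\br X=x,\quad \br Y=y,\quad \br Z=z,\qquad
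\br S=A,\quad \br T=B,\quad \br V=D .
\end{equation}

\section{The relations: proof of (a)}\label{s:relations}

\begin{lemma}
Let $G,H$ be invertible elements of an algebra such that $g=\br G$ and
$h=\br H$ are central. Put $N=qGH$ and $n=\br N$. Then for $\ep=\pm1$,
\begin{align}
\{G^\ep,n\}+[2]H^\ep&=gN^\ep+q^{-\ep}h,\label{eq:L1}\\
\{n,H^\ep\}+[2]G^\ep&=hN^\ep+q^{-\ep}g.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:L0}
G^\ep n+qH^\ep+q^{-1}GH^\ep G^{-1}
\;=\;gN^\ep+q^{-\ep}h\;=\;
nG^\ep+q^{-1}H^\ep+qGH^\ep G^{-1}.
\end{equation}
For $\ep=1$, substitute $n=qGH+q^{-1}H^{-1}G^{-1}$. The left side becomes
$q(G^2+1)H+q^{-1}GhG^{-1}$, and the right side becomes
$qGH(G+G^{-1})+q^{-1}h$. Both equal $gN+q^{-1}h$. The case $\ep=-1$ follows,
because each of the three expressions in \eqref{eq:L0}, summed over
$\ep=\pm1$, gives $gn+[2]h$.

Now $q$ times the left side minus $q^{-1}$ times the right side, divided by
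$q-q^{-1}$, gives \eqref{eq:L1}. Identity \eqref{eq:L2} is \eqref{eq:L1} for
the pair $(H,G)$ in the opposite algebra.
\end{proof}

We have $A=qXY+q^{-1}Y^{-1}X^{-1}$, and $B$ commutes with $X$. So
\eqref{eq:L1} for the pair $(Y,Z)$ gives
\begin{align*}
\{A,B\}+[2]\br{qXZ}
&=qX\bigl(\{Y,B\}+[2]Z\bigr)+q^{-1}\bigl(\{Y^{-1},B\}+[2]Z^{-1}\bigr)X^{-1}\\
&=qX(yT+q^{-1}z)+q^{-1}(yT^{-1}+qz)X^{-1}=yD+xz .
\end{align*}
By the definition of $C$, this says that
\begin{equation}\label{eq:C}
C=qXZ+q^{-1}Z^{-1}X^{-1}.
\end{equation}
In the same way, \eqref{eq:L2} for the pair $(Y,Z)$ gives
\begin{align*}
\{B,C\}+[2]A
&=qX\bigl(\{B,Z\}+[2]Y\bigr)+q^{-1}\bigl(\{B,Z^{-1}\}+[2]Y^{-1}\bigr)X^{-1}\\
&=qX(zT+q^{-1}y)+q^{-1}(zT^{-1}+qy)X^{-1}=zD+xy .
\end{align*}
Since $A$ commutes with $Z$, identity \eqref{eq:L1} for the pair $(X,Y)$
gives
\begin{align*}
\{C,A\}+[2]B
&=q\bigl(\{X,A\}+[2]Y\bigr)Z+q^{-1}Z^{-1}\bigl(\{X^{-1},A\}+[2]Y^{-1}\bigr)\\
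&=q(xS+q^{-1}y)Z+q^{-1}Z^{-1}(xS^{-1}+qy)=xD+yz .
\end{align*}
The three results commute with $A,B,C$ by \eqref{eq:commD}. So $\flat$
exists and has the stated values. It is unique because $\sA,\sB,\sC$
generate $\triangle_q$. \qed

\section{Injectivity: proof of (b)}\label{s:inj}

By \eqref{eq:abc}, two adjacent distinct letters of a word in $\sA,\sB,\sC$
can be exchanged, at the cost of a factor $q^{\pm2}$ and of shorter words
with coefficients in $\F[\alpha,\beta,\gamma]$. By induction on length, the
elements
\begin{equation}\label{eq:span}
\sA^i\sB^j\sC^l\alpha^r\beta^s\gamma^t\qquad(i,j,l,r,s,t\ge0)
\end{equation}
span $\triangle_q$. It suffices to show that their images are linearly
independent.

Grade $U^{\otimes3}$ by giving $e_1,f_3$ degree $1$, giving $f_1,e_3$ degree
$-1$, and giving the other generators degree $0$. Then $x,y,z$ have degree
$0$. Let dots denote terms of lower degree. The formulas for $\Delta$,
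applied to $\Lambda=ef+q^{-1}K+qK^{-1}$, give
\[
A=e_1f_2+\cdots,\qquad B=e_2f_3+\cdots,\qquad D=e_1f_3+\cdots .
\]
By \eqref{eq:U} we have $\{f,e\}=\Lambda-[2]K$, so the definition of $C$
gives
\[
C=[2]^{-1}e_1\bigl(y-\{f_2,e_2\}\bigr)f_3+\cdots=e_1K_2f_3+\cdots .
\]

Let $\TT$ be the quantum torus with basis $u^ak^b\lambda^c$ $(a,b,c\in\Z)$,
where $ku=q^2uk$ and $\lambda$ is central. There is a homomorphism
$\rho:U\to\TT$ with
\[
K\mapsto k,\qquad e\mapsto u,\qquad
f\mapsto u^{-1}(\lambda-q^{-1}k-qk^{-1}).
\]
Indeed, the first two relations in \eqref{eq:U} are clearly preserved, and
both sides of the third go to $\lambda$.

The monomials $\prod_{p=1}^3u_p^{a_p}k_p^{b_p}\lambda_p^{c_p}$ form a basis
of $\TT^{\otimes3}$. Give such a monomial the weight
$(a_1-a_3,\,-b_1-b_2-b_3)$, and order weights lexicographically. The first
coordinate matches the degree in $U^{\otimes3}$. Write $\xi\sim m$, and call
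$m$ the \emph{leading monomial} of $\xi\in U^{\otimes3}$, if
$\rho^{\otimes3}(\xi)$ is a nonzero multiple of the monomial $m$ plus terms
of lower weight. Monomials multiply by adding exponents, up to a power of
$q$. Hence the exponents of leading monomials add under products.

We have $e_p\sim u_p$ and $f_p\sim u_p^{-1}k_p^{-1}$. So
$D\sim d:=u_1u_3^{-1}k_3^{-1}$, and
\begin{gather*}
A\sim u_1u_2^{-1}k_2^{-1},\qquad B\sim u_2u_3^{-1}k_3^{-1},\qquad
C\sim k_2d,\\
\flat(\alpha)\sim\lambda_3d,\qquad \flat(\beta)\sim\lambda_1d,\qquad
\flat(\gamma)\sim\lambda_2d .
\end{gather*}
In the leading monomial of the image of \eqref{eq:span}, the exponents of
$\lambda_3,\lambda_1,\lambda_2,u_1,k_2,u_2$ are therefore
\[
r,\qquad s,\qquad t,\qquad i+l+r+s+t,\qquad l-i,\qquad j-i .
\]
These six integers determine $(i,j,l,r,s,t)$, so the images have distinct
leading monomials. Apply $\rho^{\otimes 3}$ to a nontrivial linear
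combination of the images. Its part of highest weight is a nontrivial
combination of distinct monomials, and so is nonzero. \qed

\section{The Casimir element: proof of (c)}\label{s:casimir}

The embedding is now established. Its value on $\Omega$ comes from the same
three matrices. Put $\bar C=\br{qXYZY^{-1}}$, and take \eqref{eq:L0} for the
pair $(Y,Z)$. Multiply the case $\ep=1$ on the left by $qX$, multiply the
case $\ep=-1$ on the right by $q^{-1}X^{-1}$, and add. This gives
\begin{equation}\label{eq:prod}
AB+qC+q^{-1}\bar C=xz+yD=BA+q^{-1}C+q\bar C .
\end{equation}
By the first equality $qABC+q^2C^2-qC\flat(\gamma)=-\bar CC$, so
\begin{equation}\label{eq:Om}
\flat(\Omega)=q^2A^2+q^{-2}B^2-qA(xy+zD)-q^{-1}B(yz+xD)-\bar CC .
\end{equation}

To find $\bar CC$ we apply the linear map $\pi(W)=qWV^{-1}-q^{-1}VW$ to
$YC$. Note that $\pi(Wc)=\pi(W)c$ whenever $c$ commutes with $V$. By
\eqref{eq:commD} this applies to $C$ and to
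\[
a_\pm=qA-zV^{\pm1},\qquad b_\pm=q^{-1}B-xV^{\pm1}.
\]
For $W=X,Y,Z$ the matrix $q^{-1}VW^{-1}$ equals $XTX^{-1}$, $qXYZY^{-1}$,
$S$ respectively. So $qWV^{-1}+q^{-1}VW^{-1}$ equals $B$, $\bar C$, $A$
respectively. By \eqref{eq:traces} this means that
\begin{equation}\label{eq:pi}
\pi(X^{-1})=-qb_-,\qquad \pi(Y)=\bar C-q^{-1}yV,\qquad \pi(Z)=q^{-1}a_+ .
\end{equation}

From $A=S+S^{-1}$ and $B=T+T^{-1}$ we get
\[
X^{-1}AV=qYV+qX^{-1}Z,\qquad ZBV^{-1}=q^{-1}ZX^{-1}+q^{-1}Y^{-1}V^{-1}.
\]
Write \eqref{eq:C} as $C=q(x-X^{-1})Z+q^{-1}(z-Z)X^{-1}$, and use these two
equations to eliminate $X^{-1}Z$ and $ZX^{-1}$:
\[
C=qYV+q^{-1}Y^{-1}V^{-1}-q^{-1}X^{-1}a_-V-qZb_+V^{-1}.
\]
Multiply on the left by $Y$. Since $Y^2=yY-1$, $YX^{-1}=yX^{-1}-q^2ZV^{-1}$
and $YZ=q^{-2}X^{-1}V$, we obtain
\[
YC=qZa_--q^{-1}X^{-1}(b_++ya_-V)+qyYV+(q^{-1}V^{-1}-qV).
\]
Now apply $\pi$, using \eqref{eq:pi} and $\pi(q^{-1}V^{-1}-qV)=D^2-[2]^2$:
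\[
\bar CC=a_+a_-+b_-b_++y\bigl(b_-a_-+q^{-1}C+q\bar C-yV\bigr)V+D^2-[2]^2 .
\]
Here
\begin{gather*}
a_+a_-=q^2A^2-qzAD+z^2,\qquad b_-b_+=q^{-2}B^2-q^{-1}xBD+x^2,\\
b_-a_-=BA-(qxA+q^{-1}zB)V^{-1}+xzV^{-2}.
\end{gather*}
By the second equality in \eqref{eq:prod}, the third term of $\bar CC$ is
thus $y(xzD+y-qxA-q^{-1}zB)$. On substituting into \eqref{eq:Om}, all terms
containing $A$ or $B$ cancel, and
\[
\flat(\Omega)=[2]^2-x^2-y^2-z^2-D^2-xyzD .
\]
This completes the proof of the Theorem. \qed

\section{Two remarks}

\begin{remark}
Section~\ref{s:inj} also reproves Terwilliger's theorem
\cite[Theorem 4.1]{T11} that the elements \eqref{eq:span} form a basis of
$\triangle_q$. The same argument extends the injectivity result of
\cite{avatars} to every field and every nonzero $q$ with $q^4\ne1$.

That result concerns the \emph{special} Askey--Wilson algebra. It is
generated by $\sA,\sB,\sC$ and central elements
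$\mathsf x,\mathsf y,\mathsf z,\sD$, and its relations give
$\alpha,\beta,\gamma,\Omega$ the values in (a) and (c). Filter it by giving
$\sA,\sB,\sC$ degree $3$, giving $\sD$ degree $5$, and giving
$\mathsf x,\mathsf y,\mathsf z$ degree $0$. Modulo lower degree, the letters
$\sA,\sB,\sC$ commute up to powers of $q$, and $\sD^2$ vanishes. So the
elements $\sA^i\sB^j\sC^l\sD^m\mathsf x^r\mathsf y^s\mathsf z^t$ with
$m\in\{0,1\}$ span. In the leading monomial of the image, the exponents of
$\lambda_1,\lambda_2,\lambda_3,u_1,k_2,u_2$ are $r$, $s$, $t$, $i+l+m$,
$l-i$, $j-i$. They determine $2l+m$, hence $l$ and $m$, and then all the
indices. So this algebra also embeds in $U^{\otimes3}$.
\end{remark}

\begin{remark}\label{rem:daha}
Put $t_0=(qXYZ)^{-1}$. The equation $B=XBX^{-1}$ reads
$t_0X+X^{-1}t_0^{-1}=Xt_0+t_0^{-1}X^{-1}$. Since $X^{-1}=x-X$, it says that
$\br{t_0}$ commutes with $X$. In the same way $A=Z^{-1}AZ$ says that
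$\br{t_0}$ commutes with $Z$, and then it commutes with $Y$ too. Hence
$(t_0,t_1,t_2,t_3)=(t_0,X,Y,Z)$ satisfies the defining relations of the
universal double affine Hecke algebra of type $(C_1^\vee,C_1)$: each
$\br{t_i}$ commutes with each $t_j$, and $t_0t_1t_2t_3=q^{-1}$.

Terwilliger \cite{T13}, building on work of Oblomkov, Koornwinder and
Ito--Terwilliger, maps $\triangle_q$ into that algebra by sending
$\sA,\sB,\sC$ to $\br{t_1t_0},\br{t_3t_0},\br{t_2t_0}$, and computes the
image of $\Omega$. For our matrices these three elements are $B,A,\bar C$.
So the identities proved directly in Sections~\ref{s:relations}
and~\ref{s:casimir} correspond to \cite[Theorems 4.1 and 4.4]{T13}, with the
roles of $\sA$ and $\sB$ exchanged. Related realizations of double affine
Hecke algebras, by $R$-matrices and by matrices over a quantum torus, appear
in \cite{JM,FS} and \cite{Ma} respectively.
\end{remark}

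\begin{thebibliography}{99}

\bibitem{Al} A.~Yu.~Alekseev,
\emph{Integrability in the Hamiltonian Chern--Simons theory},
Algebra i Analiz \textbf{6} (1994), no.~2, 53--66.

\bibitem{CL} J.~Cooke and A.~Lacabanne,
\emph{Higher rank Askey--Wilson algebras as skein algebras},
arXiv:2205.04414.

\bibitem{avatars} N.~Cramp\'e, L.~Frappat, J.~Gaboriaud,
L.~Poulain d'Andecy, E.~Ragoucy and L.~Vinet,
\emph{The Askey--Wilson algebra and its avatars}, arXiv:2009.14815.

\bibitem{CGVZ} N.~Cramp\'e, J.~Gaboriaud, L.~Vinet and M.~Zaimi,
\emph{Revisiting the Askey--Wilson algebra with the universal $R$-matrix of
$U_q(\mathfrak{sl}_2)$}, arXiv:1908.04806.

\bibitem{CVZ} N.~Cramp\'e, L.~Vinet and M.~Zaimi,
\emph{Chern--Simons theory, link invariants and the Askey--Wilson algebra},
arXiv:2204.12387.

\bibitem{FRT} L.~D.~Faddeev, N.~Yu.~Reshetikhin and L.~A.~Takhtajan,
\emph{Quantization of Lie groups and Lie algebras},
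Leningrad Math.~J. \textbf{1} (1990), 193--225.

\bibitem{FS} Y.~Fu and S.~Shelley-Abrahamson,
\emph{A family of finite-dimensional representations of generalized double
affine Hecke algebras of higher rank}, SIGMA \textbf{12} (2016), 055.

\bibitem{GZ} Ya.~I.~Granovski\u{\i} and A.~S.~Zhedanov,
\emph{Hidden symmetry of the Racah and Clebsch--Gordan problems for the
quantum algebra $sl_q(2)$}, J.~Group Theory Phys. \textbf{1} (1993),
161--171.

\bibitem{H} H.-W.~Huang,
\emph{An embedding of the universal Askey--Wilson algebra into
$U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)\otimes
U_q(\mathfrak{sl}_2)$}, arXiv:1611.02130.

\bibitem{JM} D.~Jordan and X.~Ma,
\emph{Quantum symmetric pairs and representations of double affine Hecke
algebras of type $C^\vee C_n$}, arXiv:0908.3013.

\bibitem{Ma} M.~Mazzocco,
\emph{Embedding of the rank 1 DAHA into $Mat(2,\mathbb T_q)$ and its
automorphisms}, arXiv:1603.03770.

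\bibitem{PS} P.~N.~Pyatov and P.~A.~Saponov,
\emph{Characteristic relations for quantum matrices},
J.~Phys.~A \textbf{28} (1995), 4415--4421.

\bibitem{T11} P.~Terwilliger,
\emph{The universal Askey--Wilson algebra}, SIGMA \textbf{7} (2011), 069.

\bibitem{T13} P.~Terwilliger,
\emph{The universal Askey--Wilson algebra and DAHA of type
$(C_1^\vee,C_1)$}, SIGMA \textbf{9} (2013), 047.

\end{thebibliography}

\end{document}
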